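\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Xbar}{{\overline{X}}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\calX}{{\mathcal X}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}

\title{Brauer groups of affine Ch\^atelet surfaces via dihedral extensions}
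\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Berg's classification of the Brauer groups of the affine surfaces $x^2-ay^2=cP(t)$ over a number field, for $P$ an irreducible quartic or dihedral polynomial. One formula replaces the case-by-case cohomology calculations: for irreducible $P$ of any degree, with root $e$, the Brauer group modulo constants is dual to $\Gal(F/k(\sqrt a))$, where $F$ is the generalized dihedral part of $k(\sqrt a,e)$. The formula also shows that the exceptional generators are non-cyclic. We represent the classes of order two by quaternion algebras when the surface is everywhere locally soluble, and show that this can fail otherwise.
\end{abstract}
\maketitle

\section{Introduction}

A polynomial equation can be soluble over $\R$ and over every $\Z_p$ without being soluble over $\Z$. Manin \cite{Man71} used the Brauer group to account for the corresponding phenomenon for rational points, and Colliot-Th\'el\`ene and Xu \cite{CTX09} adapted his obstruction to integral points. To apply it to a variety $X$, one has to know the quotient $\Br X/\Br_0X$ of the Brauer group by the constant classes.

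This paper concerns the \textbf{affine Ch\^atelet surfaces}
\begin{equation}\label{eq:X}
X\colon\quad x^2-ay^2=cP(t)
\end{equation}
over a number field $k$. Throughout, $a,c\in k^\times$, the element $a$ is not a square, and $P\in k[t]$ is monic and irreducible of degree $n$. We fix a root $e$ of $P$, write $K$ for the splitting field, and put
\[
L=k(\sqrt a),\qquad E=k(e),\qquad u=x+\sqrt a\,y,\qquad u'=x-\sqrt a\,y .
\]

For $n\le4$, rational points on the smooth proper models of $X$ are governed by the theorem of Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{CTSSD87}. Integral points on surfaces of this shape have been studied by Gundlach \cite{Gun13} and Mitankin \cite{Mit20} under Schinzel's hypothesis, and related norm equations by Derenthal and Wei \cite{DW17}. Berg \cite{Ber17} discovered that the affine surface can carry Brauer classes of order greater than two. Her main results are the next two theorems. As in \cite[\S3.2]{Ber17}, a \textbf{cyclic algebra} is an algebra $(M/k,f)$ with $M/k$ a cyclic extension and $f\in k(X)^\times$. The group $D_n$ has order $2n$.

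\begin{theorem}[cf.\ {\cite[Theorem 1.1]{Ber17}}]\label{thm:quartic}
Let $n=4$.
\begin{enumerate}
\item If $L\subset K$, $\Gal(K/k)\cong D_4$ and $\Gal(K/L)\cong\Z/4\Z$, then $\Br X/\Br_0X\cong\Z/4\Z$, and no generator is represented by a cyclic algebra.
\item In every other case $\Br X/\Br_0X$ is killed by $2$. If $X$ is everywhere locally soluble, or if $c=1$, each of its nonzero elements is represented by a quaternion algebra.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{Ber17}}]\label{thm:dihedral}
If $L\subset K$, $\Gal(K/k)\cong D_n$ and $\Gal(K/L)\cong\Z/n\Z$, then $\Br X/\Br_0X\cong\Z/n\Z$, and no generator is represented by a cyclic algebra.
\end{theorem}

The complete list of groups for $n=4$ is in Theorem \ref{thm:table}. The hypothesis in the last sentence of Theorem \ref{thm:quartic} is absent from Berg's statement, whose proof determines only the isomorphism type of the group. It cannot be dropped: in Example \ref{ex:counter} the quotient is $\Z/2\Z$, yet no sum of quaternion algebras represents the generator. Everything else in the two theorems is proved here for all $c$, with no solubility assumption.

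Berg treats six Galois configurations separately, using the integral cohomology of their groups and, in the exceptional case, \textsc{magma}. We deduce both theorems from a single statement. Let $F$ be the field of those elements of $L(e)$ that are fixed by $g^2$ for every $g\in G_k\setminus G_L$. It is an abelian extension of $L$ (Lemma \ref{lem:F}).

\begin{theorem}\label{thm:formula}
For each $\alpha\in\Br X$ there is a unique character $\psi_\alpha$ of $G_L$ such that $\alpha_L\equiv(\psi_\alpha,u)$ modulo $\Br L$. The map $\alpha\mapsto\psi_\alpha$ induces an isomorphism
\[
\Br X/\Br_0X\;\cong\;\Hom(\Gal(F/L),\Q/\Z).
\]
\end{theorem}

Berg also gives an algorithm for local invariants, which we do not revisit, and runs it on the surfaces $x^2+y^2+t^4=m$. Theorem \ref{thm:formula} yields her conclusion about them by hand, as a case of the following.

\begin{prop}\label{prop:noBM}
Let $f\in\Z[t]$ be irreducible over $\Q$. If $\calX\colon x^2+y^2=f(t)$ has points over $\R$ and over every $\Z_p$, then its integral Brauer--Manin set is nonempty.
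\end{prop}

\subsection{Strategy and Outline}
In \S\ref{sec:groups} we read off the geometry of $\Xbar$ from an open subset isomorphic to $\A^2$, the usual chart on a Danielewski surface. This presents $\Pic\Xbar$ as an induced module divided by a module of rank one, and Shapiro's lemma then gives Theorem \ref{thm:formula}. The resulting sequence \eqref{eq:long} is an affine analogue of one due to Colliot-Th\'el\`ene, Harari and Skorobogatov \cite[Proposition 2.5]{CTHS03}, which Wei \cite{Wei14} analysed for irreducible $P$. Those papers treat partial compactifications, on which the classes studied here ramify.

In \S\ref{sec:reps} we prove the assertions about cyclic and quaternion algebras, which completes Theorems \ref{thm:quartic} and \ref{thm:dihedral}. The quaternion algebras come from the tangent plane construction for quadrics in \cite[\S5.8]{CTX09}. Finally, \S\ref{sec:examples} contains the counterexample and Proposition \ref{prop:noBM}; the theorems do not depend on it. No result of \cite{Ber17} is used.

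\subsection{Terminology}
For a number field $M\subset\kbar$ we write $G_M=\Gal(\kbar/M)$. A character of $G_M$ is an element $\psi$ of $\Hom_{\rm cts}(G_M,\Q/\Z)=H^2(M,\Z)$. Its cup product with $f\in M(X)^\times$ is denoted by $(\psi,f)\in\Br M(X)$. If $M\supset L$, then $M(X)=M(t)(u)$ and the residue of $(\psi,u)$ at $u=0$ is $\psi$. Hence
\begin{equation}\label{eq:residue}
(\psi,u)\text{ comes from }\Br M\quad\Longleftrightarrow\quad\psi=0 .
\end{equation}

We use the following general facts \cite{CTS21}. The Brauer group of a smooth integral variety in characteristic zero embeds in that of its function field, and is unchanged by removing a closed subset of codimension at least two (purity). One has $\Br\A^2_{\kbar}=0$. If $X/k$ is smooth and geometrically integral, with $\kbar[X]^\times=\kbar^\times$ and $\Br\Xbar=0$, then the Hochschild--Serre spectral sequence and the vanishing of $H^3(k,\kbar^\times)$ for number fields give an exact sequence
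\begin{equation}\label{eq:HS}
(\Pic\Xbar)^{G_k}\to\Br k\to\Br X\xrightarrow{\ r\ }H^1(k,\Pic\Xbar)\to0 .
\end{equation}
With the appropriate sign, $r$ has the following description (see also \cite[\S2]{Lic69}). The connecting map of
\begin{equation}\label{eq:div}
0\to\kbar(X)^\times/\kbar^\times\to\Div\Xbar\to\Pic\Xbar\to0
\end{equation}
sends $r(\alpha)$ to the image of $\alpha\in H^2(k,\kbar(X)^\times)$ in $H^2(k,\kbar(X)^\times/\kbar^\times)$.

\section{Computation of Brauer groups}\label{sec:groups}

Let $\chi\colon G_k\to\{\pm1\}$ have kernel $G_L$, and let $\Z_\chi$ be $\Z$ with $G_k$ acting through $\chi$. Let $\Omega$ be the set of roots of $P$.

\subsection{Geometry of $\Xbar$}
The smooth surface $\Xbar$ has equation $uu'=cP(t)$. For $\omega\in\Omega$ it contains the lines $D_\omega=\{u=0,\ t=\omega\}$ and $D'_\omega=\{u'=0,\ t=\omega\}$.

\begin{lemma}\label{lem:geometry}
We have $\kbar[X]^\times=\kbar^\times$ and $\Br\Xbar=0$. The maps $1\mapsto\sum_\omega\omega$ and $\omega\mapsto[D_\omega]$ define an exact sequence of $G_k$-modules
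\begin{equation}\label{eq:pic}
0\to\Z_\chi\to\Z[\Omega]\otimes\Z_\chi\to\Pic\Xbar\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $cP(t)=(t-e)P_0(t)$. The complement of the lines $D_\omega$ with $\omega\ne e$ is $W=\{u\ne0\}\cup\{P_0(t)\ne0\}$. The function $s=(t-e)/u=u'/P_0(t)$ is regular on $W$, and $(u,s)\colon W\to\A^2$ is an isomorphism, with inverse given by $t=e+us$ and $u'=sP_0(e+us)$. Therefore $\Xbar$ has only constant units, $\Br\Xbar=0$, and the $[D_\omega]$ with $\omega\neq e$ form a basis of $\Pic\Xbar$. Since $\divv(u)=\sum_\omega D_\omega$, the sequence is exact.

An element $g\in G_k$ sends $D_\omega$ to $D_{g\omega}$ if $\chi(g)=1$, and to $D'_{g\omega}$ otherwise. As $\divv(t-\omega)=D_\omega+D'_\omega$, in both cases $g[D_\omega]=\chi(g)[D_{g\omega}]$.
\end{proof}

\subsection{Galois Modules and Dihedral Fields}

\begin{lemma}\label{lem:F}
The extension $F/k$ is Galois, $\Gal(F/L)$ is abelian, and each element of $\Gal(F/k)\setminus\Gal(F/L)$ is an involution acting on $\Gal(F/L)$ by inversion.
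\end{lemma}

\begin{proof}
The squares of the elements of $G_k\setminus G_L$ generate a closed normal subgroup $N$ of $G_k$ contained in $G_L$. For $g\notin G_L$ and $h\in G_L$, the relations $g^2=(gh)^2=1$ in $G_k/N$ give $ghg^{-1}=h^{-1}$. So $G_L/N$ is abelian, and all its subgroups are normal in $G_k/N$. One of them is $G_F/N$.
\end{proof}

\begin{lemma}\label{lem:rankone}
Let $M/k$ be a finite extension.
\begin{enumerate}
\item Restriction $H^1(k,\Z_\chi)\to H^1(M,\Z_\chi)$ is surjective.
\item Restriction $H^2(M,\Z_\chi)\to H^2(ML,\Z)$ is injective.
\item For $M=k$, the image in \textup{(2)} consists of the characters $\psi$ of $G_L$ such that $\psi(g^2)=0$ for all $g\in G_k\setminus G_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $H^1(-,\Z)=0$. If $L\subset M$, then (1) and (2) are trivial. Otherwise the augmentation sequence $0\to\Z_\chi\to\Z[\Gal(L/k)]\to\Z\to0$ and Shapiro's lemma give exact sequences
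\[
\Z\to H^1(M,\Z_\chi)\to0,\qquad
0\to H^2(M,\Z_\chi)\xrightarrow{\res}H^2(ML,\Z)\xrightarrow{\cores}H^2(M,\Z).
\]
The map from $\Z$ factors through $H^1(k,\Z_\chi)$, which proves (1), and the second sequence proves (2). Corestriction of characters is composition with the transfer, so $(\cores\psi)(g)=\psi(g^2)$ for $g\in G_k\setminus G_L$. These elements generate $G_k$, and (3) follows.
\end{proof}

\subsection{Brauer Groups}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Since $P$ is irreducible, the middle term of \eqref{eq:pic} is induced from the $G_E$-module $\Z_\chi$. By Shapiro's lemma, the long exact sequence is
\begin{equation}\label{eq:long}
H^1(k,\Z_\chi)\xrightarrow{\res}H^1(E,\Z_\chi)\to H^1(k,\Pic\Xbar)\xrightarrow{\delta}H^2(k,\Z_\chi)\xrightarrow{\res}H^2(E,\Z_\chi).
\end{equation}
By Lemma \ref{lem:rankone}(1), $\delta$ is injective. By parts (2) and (3), restriction to $L$ identifies its image with the group of characters of $G_L$ that vanish on $G_{L(e)}$ and on all $g^2$ with $g\notin G_L$. These are the characters of $\Gal(F/L)$. In view of \eqref{eq:HS}, setting $\psi_\alpha=\res_{L/k}\delta(r(\alpha))$ gives the isomorphism.

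The assignments $1\mapsto u$ and $\omega\mapsto D_\omega$ define a $G_L$-equivariant map from \eqref{eq:pic} to \eqref{eq:div} which is the identity on $\Pic\Xbar$. Hence $\alpha_L$ and $(\psi_\alpha,u)$ have the same image in $H^2(L,\kbar(X)^\times/\kbar^\times)$, and so differ by an element of $\Br L$. Uniqueness is \eqref{eq:residue}.
\end{proof}

What remains of the classification is Galois theory. Call $X$ \textbf{dihedral} if it satisfies the hypotheses of Theorem \ref{thm:dihedral}. This forces $n\ge3$, because $D_n$ must embed in $S_n$.

\begin{lemma}\label{lem:orders}\leavevmode
\begin{enumerate}
\item For $n\ge3$, we have $\Br X/\Br_0X\cong\Z/n\Z$ if and only if $X$ is dihedral.
\item The elements of order $2$ in $\Br X/\Br_0X$ correspond bijectively to the fields of the form $L(\sqrt b)$, where $k(\sqrt b)\ne L$ is a quadratic subfield of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
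(1) If $X$ is dihedral, then $\Gal(K/L)$ is the group of rotations. Its subgroup $\Gal(K/L(e))$ is normal in $D_n$ and fixes one root of $P$, so it fixes them all. Thus $L(e)=K$, and $F=K$ because reflections are involutions.

Conversely, let $\Gal(F/L)\cong\Z/n\Z$. Comparing degrees gives $F=L(e)\neq E$, and $\Gal(F/k)\cong D_n$ by Lemma \ref{lem:F}. The subgroup $\Gal(F/E)$ is generated by a reflection and is not normal. So $F$ is the Galois closure $K$ of $E$.

(2) These elements correspond to the quadratic extensions of $L$ inside $F$. By Lemma \ref{lem:F} and the definition of $F$, these are the biquadratic extensions $L(\sqrt b)$ of $k$ inside $E(\sqrt a)$, with $b\in k^\times$. Finally, $b$ is a square in $E(\sqrt a)$ exactly when $b$ or $ab$ is a square in $E$, and $L(\sqrt b)=L(\sqrt{ab})$.
\end{proof}

\begin{theorem}\label{thm:table}
Let $n=4$. If $X$ is dihedral, then $\Br X/\Br_0X\cong\Z/4\Z$. Otherwise the group is as follows.
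\[
\begin{array}{c|c|c}
\Gal(K/k) & L\subset E & L\not\subset E\\ \hline
(\Z/2\Z)^2 & \Z/2\Z & (\Z/2\Z)^2\\
\Z/4\Z\ \text{ or }\ D_4 & 0 & \Z/2\Z\\
A_4\ \text{ or }\ S_4 & \text{does not occur} & 0
\end{array}
\]
\end{theorem}

\begin{proof}
The order of the group is $[F:L]$, which divides $4$. By Lemma \ref{lem:orders}(1), the group is $\Z/4\Z$ if $X$ is dihedral, and is killed by $2$ otherwise. In the three rows $E$ has three, one and no quadratic subfields respectively, so Lemma \ref{lem:orders}(2) gives the table.
\end{proof}

\begin{remark}
For $L\subset K$ this is \cite[Theorem 2.7]{Ber17}. For $L\not\subset K$ it corrects the values stated for $(\Z/2\Z)^2$ and $D_4$ in \cite[Remark 2.8]{Ber17}.
\end{remark}

\section{Representatives of Brauer classes}\label{sec:reps}

\subsection{Cyclic Algebras}

\begin{prop}\label{prop:noncyclic}
Let $M/k$ be a finite abelian extension. If $\alpha\in\Br X$ becomes constant over $M$, then $2\alpha\in\Br_0X$. In particular, no element of order greater than $2$ in $\Br X/\Br_0X$ is represented by a cyclic algebra, or by a sum of cyclic algebras.
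\end{prop}

\begin{proof}
We may assume that $L\subset M$. By \eqref{eq:residue}, $\psi_\alpha$ vanishes on $G_M$. Since $M/k$ is abelian, conjugation by $g\notin G_L$ therefore fixes $\psi_\alpha$. By Lemma \ref{lem:F} it also sends $\psi_\alpha$ to $-\psi_\alpha$. So $2\psi_\alpha=0$.
\end{proof}

\subsection{Quaternion Algebras}

\begin{prop}\label{prop:quaternion}
If $X$ is everywhere locally soluble, or if $c=1$, then every element of order $2$ in $\Br X/\Br_0X$ is represented by a quaternion algebra over $k(X)$.
\end{prop}

\begin{proof}
Take $b$ as in Lemma \ref{lem:orders}(2). By Theorem \ref{thm:formula}, it suffices to find a quaternion algebra $\beta\in\Br X$ with $\beta_L\equiv(b,u)$ modulo $\Br L$. The polynomial $P$ is the norm of the minimal polynomial of $e$ over $k(\sqrt b)$, so $P=A^2-bB^2$ with $A,B\in k[t]$.

We claim that $c=N_{L/k}(\lambda)\,N_{k(\sqrt b)/k}(\nu)$ for some $\lambda,\nu$. This is clear if $c=1$. In the other case, note that $A$ and $B$ have no common root, as $P$ is separable. So each local point of $X$ gives a nontrivial zero of the quadratic form $\langle1,-a,-c,bc\rangle$. By the Hasse--Minkowski theorem the form is isotropic over $k$. The claim follows, since $a$ and $b$ are not squares.

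Replace $x+\sqrt a\,y$ by $\lambda^{-1}(x+\sqrt a\,y)$, and $A+\sqrt b\,B$ by $\nu(A+\sqrt b\,B)$. This changes $(b,u)$ by a constant, and the equation of $X$ becomes $x^2-ay^2=A^2-bB^2$. Here $A\neq0$ by separability. The equation implies the two familiar norm identities
\[
a(x+A)(x-A)=(ay)^2-abB^2,\qquad 2u(x+A)=(u+A)^2-bB^2 .
\]
Put $\beta=(ab,\,2(x+A))$. The first identity shows that $\beta=(ab,\,2a(x-A))$. Thus $\beta$ is unramified outside the finite set $\{x=A(t)=0\}$, and lies in $\Br X$ by purity. The second shows that $\beta_L=(b,u)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:quartic} and \ref{thm:dihedral}]
Lemma \ref{lem:orders}(1) and Theorem \ref{thm:table} give the groups. Propositions \ref{prop:noncyclic} and \ref{prop:quaternion} give the assertions about representatives.
\end{proof}

\begin{remark}
The orders above are orders in $\Br X/\Br_0X$. If $X$ is everywhere locally soluble, they are attained in $\Br X$. Indeed, suppose that $d\alpha$ is the image of $\gamma\in\Br k$. Evaluation at local points shows that $\gamma$ is divisible by $d$ in every $\Br k_v$. By class field theory $\gamma=d\gamma'$ with $\gamma'\in\Br k$, and then $d(\alpha-\gamma')=0$.
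\end{remark}

\begin{remark}
In Theorem \ref{thm:dihedral} one cannot widen ``cyclic'' to allow arbitrary cyclic extensions of $k(X)$. For $n=3$ and a generator $\alpha$, the class $\cores_{L/k}(\psi_\alpha,u)\equiv2\alpha$ is again a generator. It has order $3$ and is split by $K(X)$, so it has index $3$. By Wedderburn's theorem, every central division algebra of degree $3$ has a cyclic maximal subfield.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{A class of order two with no quaternion representative}

\begin{example}\label{ex:counter}
Let $X/\Q$ be the surface $x^2+3y^2=-(t^4+2)$, which has no real point. The field $K$ has group $D_4$ and is unramified at $3$, so it does not contain $L=\Q(\sqrt{-3})$. Hence $\Br X/\Br_0X\cong\Z/2\Z$, with $b=-2$. Let $\alpha\in\Br X$ be any nonconstant class, and write $\alpha_L=(-2,u)+\gamma$ with $\gamma\in\Br L$. Since $t^4+2$ is a norm from $\Q(\sqrt{-2})(t)$,
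\[
2\alpha=\cores_{L/\Q}\alpha_L=(-2,-(t^4+2))+\cores_{L/\Q}\gamma=(-2,-1)+\cores_{L/\Q}\gamma .
\]
The right side is a nonzero element of $\Br\Q$: its real invariant is $1/2$, because $L$ is imaginary. As $G_L$ is transitive on $\Omega$, sequence \eqref{eq:pic} gives $(\Pic\Xbar)^{G_L}=0$. So $\Br\Q\to\Br X$ is injective by \eqref{eq:HS}. Thus $2\alpha\ne0$ in $\Br\Q(X)$, and $\alpha$ is not a sum of quaternion algebras.
\end{example}

\subsection{Absence of an integral Brauer--Manin obstruction}
Let $R=R_{L/k}\G_m$, with conjugate coordinates $\mu,\mu'$ over $L$. It acts on $X$ by $\mu\cdot(u,u',t)=(u\mu/\mu',\,u'\mu'/\mu,\,t)$. The next lemma is an explicit instance of Sansuc's additivity of algebraic Brauer groups \cite[\S6]{San81}.

\begin{lemma}\label{lem:action}
For $\alpha\in\Br X$, a place $v$ of $k$, a point $Q\in X(k_v)$ and $\mu\in(L\otimes_k k_v)^\times$,
\[
\inv_v\alpha(\mu\cdot Q)=\inv_v\alpha(Q)+\sum_{w\mid v}\inv_w(\psi_\alpha,\mu_w).
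\]
\end{lemma}

\begin{proof}
Let $\rho,\pi\colon R\times X\to X$ be the action and the projection. Put $\psi=\psi_\alpha$ and $\theta=\rho^*\alpha-\pi^*\alpha-\cores_{L/k}(\psi,\mu)\in\Br(R\times X)$. The conjugate of $\psi$ is $-\psi$, so
\[
\theta_L=(\psi,\mu/\mu')-(\psi,\mu)-(-\psi,\mu')=0 .
\]
It suffices to show that the restriction $\theta_Q$ of $\theta$ to $R_{k_v}\times\{Q\}$ vanishes. This is now clear if $v$ splits in $L$. Otherwise $\theta_Q$ is killed by $L_w$. Since $\Pic R_{L_w}=0$, it comes from $H^2(\Gal(L_w/k_v),\,L_w^\times\times\mu^{\Z}\mu'^{\,\Z})$. The second factor is an induced module, so $\theta_Q$ is constant. Its value at $\mu=1$ is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:noBM}]
Here $L=\Q(i)$. Choose $(Q_v)\in X(\R)\times\prod_p\calX(\Z_p)$. By Theorem \ref{thm:formula} there is a $\sigma\in\Gal(F/L)$ with $\sum_v\inv_v\alpha(Q_v)=\psi_\alpha(\sigma)$ for all $\alpha\in\Br X$. The group $U=\prod_p(\Z[i]\otimes\Z_p)^\times$ preserves $\prod_p\calX(\Z_p)$. By Lemma \ref{lem:action} and local class field theory, moving $(Q_v)$ by $\mu\in U$ multiplies $\sigma$ by the Artin symbol of $\mu$. The Artin map $U\to\Gal(F/L)$ is onto, since $\Q(i)$ has no nontrivial unramified abelian extension. We can therefore arrange that $\sigma=1$.
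\end{proof}

\begin{example}[{\cite[Proposition 1.4]{Ber17}}]
Consider $x^2+y^2+t^4=m$ for $m=22$, $43$, $67$, $70$, $78$, $93$, $177$. Each $t^4-m$ is an Eisenstein polynomial, and there are solutions with $t\in\{0,1\}$ over $\R$ and over each $\Z_p$. So there is no Brauer--Manin obstruction over $\Z$, nor over $\Z[\frac12]$. Inspection of $|t|\le3$ shows that there is no solution in $\Z$. There is none in $\Z[\frac12]$ either, because $16\mid x^2+y^2+t^4$ forces $4\mid x$, $4\mid y$ and $2\mid t$.
\end{example}

\begin{thebibliography}{CTSSD87}

\bibitem[Ber17]{Ber17} J.~Berg, \emph{Obstructions to integral points on affine Ch\^atelet surfaces}, arXiv:1710.07969 (2017).

\bibitem[CTHS03]{CTHS03} J.-L.~Colliot-Th\'el\`ene, D.~Harari and A.~N.~Skorobogatov, \emph{Valeurs d'un polyn\^ome \`a une variable repr\'esent\'ees par une norme}, in Number theory and algebraic geometry, London Math. Soc. Lecture Note Ser. 303 (2003), 69--89.

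\bibitem[CTSSD87]{CTSSD87} J.-L.~Colliot-Th\'el\`ene, J.-J.~Sansuc and P.~Swinnerton-Dyer, \emph{Intersections of two quadrics and Ch\^atelet surfaces I, II}, J. Reine Angew. Math. 373 (1987), 37--107, and 374 (1987), 72--168.

\bibitem[CTS21]{CTS21} J.-L.~Colliot-Th\'el\`ene and A.~N.~Skorobogatov, \emph{The Brauer--Grothendieck group}, Ergeb. Math. Grenzgeb. (3) 71, Springer, 2021.

\bibitem[CTX09]{CTX09} J.-L.~Colliot-Th\'el\`ene and F.~Xu, \emph{Brauer--Manin obstruction for integral points of homogeneous spaces and representation by integral quadratic forms}, Compos. Math. 145 (2009), 309--363.

\bibitem[DW17]{DW17} U.~Derenthal and D.~Wei, \emph{Strong approximation and descent}, J. Reine Angew. Math. 731 (2017); arXiv:1311.3914.

\bibitem[Gun13]{Gun13} F.~Gundlach, \emph{Integral Brauer--Manin obstructions for sums of two squares and a power}, J. Lond. Math. Soc. (2) 88 (2013), 599--618.

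\bibitem[Lic69]{Lic69} S.~Lichtenbaum, \emph{Duality theorems for curves over $p$-adic fields}, Invent. Math. 7 (1969), 120--136.

\bibitem[Man71]{Man71} Yu.~I.~Manin, \emph{Le groupe de Brauer--Grothendieck en g\'eom\'etrie diophantienne}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome 1, 401--411.

\bibitem[Mit20]{Mit20} V.~Mitankin, \emph{Integral points on generalised affine Ch\^atelet surfaces}, Bull. Sci. Math. (2020); arXiv:1802.10012.

\bibitem[San81]{San81} J.-J.~Sansuc, \emph{Groupe de Brauer et arithm\'etique des groupes alg\'ebriques lin\'eaires sur un corps de nombres}, J. Reine Angew. Math. 327 (1981), 12--80.

\bibitem[Wei14]{Wei14} D.~Wei, \emph{On the equation $N_{K/k}(\Xi)=P(t)$}, Proc. Lond. Math. Soc. (3) 109 (2014); arXiv:1202.4115.

\end{thebibliography}

\end{document}
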